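# Exact Heat Kernel on Homogeneous Bundles over Naturally Reductive Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the heat kernel of the Laplacian on a homogeneous vector bundle over an arbitrary simply connected naturally reductive space, for all times and all pairs of points. The answer is a convergent integral of an explicit function over a contour in the complexified isotropy group. It follows that Avramidi's generating function for the heat invariants of symmetric spaces is valid on all naturally reductive spaces. We also settle his conjecture that this function is the exact heat kernel diagonal. On a symmetric space, with the poles bypassed by a shift of the contour, it is exact if and only if the Euler characteristic is non-zero. In the remaining cases we compute all the missing terms.

## 1. Introduction

Closed formulas for heat kernels are rare, and nearly all of them come from symmetry. For homogeneous bundles over symmetric spaces Avramidi [1, Theorem 8], [2] derived, by a formal computation, a Gaussian integral over the holonomy algebra that generates all heat invariants. He suggested that after regularization it is the exact diagonal on every symmetric space, and he verified this for $S^2$ and $H^2$. For spaces of non-compact type the exactness is the case of the identity element in Bismut's formula for orbital integrals [4] (see also [18]).

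Off the diagonal, Flensted-Jensen [9] expressed the scalar heat kernel of a non-compact symmetric space through that of the complexified group. Integral formulas are also known on two-step nilpotent groups [7, 10], and on compact homogeneous spaces one can average the heat kernel of the group [6]. Integrals over imaginary directions of a subgroup have been used for sub-Laplacians on $SL(2,\mathbb R)$ [5] and on compact groups [3]. Spectral formulas on non-compact semisimple groups are given in [17, 19], and heat asymptotics on compact homogeneous spaces are treated algebraically in [13].

Avramidi's idea is to integrate an elementary solution of the heat equation on the isometry group over the isotropy group. It requires an invariant non-degenerate form on the Lie algebra, so its natural range is the class of naturally reductive spaces. Besides symmetric spaces, this class contains normal homogeneous spaces, Berger spheres, Heisenberg groups and semisimple groups with their Cartan metrics.

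In this paper we carry the idea out rigorously on the whole class, for all homogeneous bundles, on and off the diagonal (Theorem 2). We then decide when the holonomy integral of a symmetric space is exact (Theorems 3 and 4) and compute all heat invariants of naturally reductive spaces (Theorem 5).

## 2. Geometry of Naturally Reductive Spaces

### 2.1 Homogeneous Vector Bundles

Let $G$ be a simply connected Lie group of dimension $N$, and let $\gamma$ be an invariant non-degenerate symmetric form on its Lie algebra $\mathfrak g$, extended bilinearly to $\mathfrak g_{\mathbb C}$. Let $H$ be a closed connected subgroup such that

* $\gamma$ is positive definite on $\mathfrak m=\mathfrak h^\perp$;
* $\operatorname{ad}\mathfrak h$ is skew-symmetric for some Euclidean product on $\mathfrak g$.

Then $M=G/H$, with the metric $\gamma|_{\mathfrak m}$, is naturally reductive. We put $n=\dim M$. By Kostant's theorem [14], [20, §2], every simply connected naturally reductive space arises in this way, with $\mathfrak h$ acting faithfully on $\mathfrak m$. For a symmetric space one may take the curvature algebra of [1] as $\mathfrak g$.

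Let $\mathcal R$ be a unitary representation of $H$ on a finite-dimensional space $V$. Sections of $G\times_HV$ are functions $f:G\to V$ with $f(gh)=\mathcal R(h)^{-1}f(g)$. Elements of $\mathfrak g$ act on them as left-invariant vector fields. The Laplacian of the canonical connection is
$$\Delta=\sum_a e_a^2=\Omega-\mathcal R^2 .$$
Here $e_a$ is an orthonormal basis of $\mathfrak m$, $\Omega$ is the Casimir element of $(\mathfrak g,\gamma)$, and $\mathcal R^2$ is the Casimir operator of $(\mathfrak h,\gamma)$ on $V$. The heat kernel is the function $U_t:G\to\operatorname{End}V$ with
$$(e^{t\Delta}f)(g)=\int_M U_t(x)f(gx)\,dx,\qquad U_t(xh)=U_t(x)\mathcal R(h).$$

We use three standard facts, valid because $M$ is complete and homogeneous. The operator $\Delta$ is essentially self-adjoint on compactly supported smooth sections. A solution of the heat equation that is bounded on finite time intervals is determined by its initial value. Finally, with $o$ the base point,
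$$\|U_t(x)\|\le Ct^{-n/2}e^{-c\,d(o,x)^2/t},\qquad 0<t\le T. \tag{2.1}$$
The last two facts follow from the scalar results of [8, 15] and Kato's inequality.

Non-degenerate subspaces of $\mathfrak g$ carry the measure defined by $|\det\gamma|^{1/2}$. Suppose $E=E_+\oplus E_-$, with $\gamma$ positive definite on $E_+$ and negative definite on $E_-$. The summands need not be orthogonal. Writing $\omega=X+iY$, we have
$$(4\pi t)^{-\dim E/2}\int_{E_+\times E_-}e^{-\gamma(\omega,\omega)/4t+\gamma(\xi,\omega)}\,dX\,dY=e^{t\gamma(\xi,\xi)},\qquad \xi\in E_{\mathbb C}. \tag{2.2}$$
For $\xi=0$ this follows by integrating over $Y$ first and using the Schur complement formula for $\det\gamma$. The general case follows by translation.

### 2.2 Structure of the Isometry Algebra

The algebra $\mathfrak h$ is the orthogonal sum of its centre and of compact simple ideals. We can therefore fix an ideal $\mathfrak h_-\subset\mathfrak h$ that is negative definite and whose orthogonal complement in $\mathfrak g$ is positive definite.

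The next statement is a variant of the structure theorems of Gordon [11] and Storm [20]. Its proof uses the reduction by an isotropic ideal from [16]. We write $Y_1,Y_2,Y_3$ for the components of $Y\in\mathfrak g$.

**Proposition 1.** *There is an orthogonal decomposition into ideals $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3$ with the following properties.*

*(a) $\mathfrak g_1$ is reductive. It has a Cartan decomposition $\mathfrak k\oplus\mathfrak p$, with the centre and the compact factors in $\mathfrak k$, such that $\gamma<0$ on $\mathfrak k$ and $\gamma>0$ on $\mathfrak p$.*

*(b) $\gamma>0$ on $\mathfrak g_2$.*

*(c) $\mathfrak g_3=\mathfrak l\oplus\mathfrak v\oplus\mathfrak z$, where $\mathfrak l$ is a subalgebra, $\mathfrak z$ is an isotropic ideal dual to $\mathfrak l$ under $\gamma$, and $\mathfrak v$ is positive definite and orthogonal to both. The space $\mathfrak n=\mathfrak v\oplus\mathfrak z$ is an ideal with $[\mathfrak n,\mathfrak n]\subset\mathfrak z$ and $[\mathfrak n,\mathfrak z]=0$.*

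*(d) Let $\mathfrak c$ be the intersection of $\mathfrak z$ with the centre of $\mathfrak g$. There are decompositions into ideals $\mathfrak h=\mathfrak h_0\oplus\mathfrak h_-$ and $\mathfrak h_-=\mathfrak k'\oplus\mathfrak l'$ with*
$$\mathfrak h_0\subset\mathfrak g_2\oplus\mathfrak c,\qquad \mathfrak k'\subset\mathfrak k\oplus\mathfrak g_2\oplus\mathfrak c,\qquad \mathfrak l'\subset\mathfrak g_2\oplus\mathfrak l .$$
*The projections $\mathfrak k'\to\mathfrak k$ and $\mathfrak l'\to\mathfrak l$ are isomorphisms.*

**Proof.** Let $\mathfrak z$ be a maximal isotropic ideal. By invariance, $\mathfrak z^\perp$ is an ideal commuting with $\mathfrak z$. Since $\mathfrak z\cap\mathfrak h_-^\perp=0$, we have $\mathfrak g=\mathfrak h_-+\mathfrak z^\perp$. Put $\mathfrak k'=\mathfrak h_-\cap\mathfrak z^\perp$ and choose a complementary ideal $\mathfrak b$ in $\mathfrak h_-$, so that $\mathfrak g=\mathfrak b\oplus\mathfrak z^\perp$. The negative index of $\bar{\mathfrak g}=\mathfrak z^\perp/\mathfrak z$ is $\dim\mathfrak h_--\dim\mathfrak z=\dim\mathfrak k'$. Hence the orthogonal complement of $\mathfrak k'$ in $\bar{\mathfrak g}$ is positive definite.

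By maximality of $\mathfrak z$, every $\mathfrak g$-submodule of $\bar{\mathfrak g}$ is non-degenerate, and so is a direct factor. Apply this to the radical $\mathfrak r$ of $\bar{\mathfrak g}$ and to $[\mathfrak r,\mathfrak r]$. It shows that $[\mathfrak r,\mathfrak r]$ is perfect, hence zero, and that $\mathfrak r$ is the centre of $\bar{\mathfrak g}$. A Levi factor $\mathfrak s$ of $\mathfrak z^\perp$ acts trivially on $\mathfrak r$ and on $\mathfrak z$, hence on the radical of $\mathfrak z^\perp$. Thus $\mathfrak s$ is the stable term of the derived series of $\mathfrak z^\perp$, and it is a non-degenerate ideal of $\mathfrak g$.

We have an orthogonal decomposition $\mathfrak r=\mathfrak r^{\mathfrak g}\oplus[\mathfrak b,\mathfrak r]$, where $\mathfrak r^{\mathfrak g}$ denotes the invariants. The second summand is orthogonal to $\mathfrak k'$ because $[\mathfrak b,\mathfrak k']=0$, so it is positive definite. By complete reducibility, the first summand lifts to a subspace $\mathfrak a\subset\mathfrak z^\perp$ commuting with $\mathfrak b$. Then $[\mathfrak a,\mathfrak g]$ lies in $\mathfrak z$ and is orthogonal to $\mathfrak b$, so $\mathfrak a$ is central. Put $\mathfrak g_3=(\mathfrak s\oplus\mathfrak a)^\perp$ and $\mathfrak n=\mathfrak g_3\cap\mathfrak z^\perp$. Then $\mathfrak n/\mathfrak z=[\mathfrak b,\mathfrak r]$.

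Let $\mathfrak g_2$ be the sum of the positive definite simple ideals of $\mathfrak s$ and a maximal positive subspace of $\mathfrak a$. Let $\mathfrak g_1$ be its orthogonal complement in $\mathfrak s\oplus\mathfrak a$. The projection of $\mathfrak h$ to $\mathfrak g_1$ is compactly embedded, so we can choose $\mathfrak k$ containing it. Then $\mathfrak k^\perp\cap\mathfrak g_1$ lies in $\mathfrak m$ and is positive definite.

On a non-compact simple factor without complex structure, $\gamma$ is a multiple of the Killing form, and this multiple must now be positive. On a complex simple factor, $\gamma=\operatorname{Re}(cB)$, where $B$ is the complex Killing form. The orthogonal complement of the compact form $\mathfrak u$ is $i\bar c\,\mathfrak u$, and its positivity means $\operatorname{Re}c>0$. This proves (a) and (b).

It follows that $\dim\mathfrak k$ is the negative index of $\bar{\mathfrak g}$, which is $\dim\mathfrak k'$. The projection $\mathfrak k'\to\mathfrak k$ is injective because $\gamma\ge0$ on $\mathfrak g_2\oplus\mathfrak n$, so it is bijective. Let $\mathfrak l'$ be the kernel of $\mathfrak h_-\to\mathfrak k$, let $\mathfrak l$ be its projection to $\mathfrak g_3$, and let $\mathfrak v=\mathfrak n\cap\mathfrak l^\perp$. Since $\mathfrak g=\mathfrak l'\oplus\mathfrak z^\perp$, we obtain (c) and $\mathfrak l'\cong\mathfrak l$.

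Finally, let $Y\in\mathfrak h\cap\mathfrak z^\perp$. Then $Y_3\in\mathfrak n$, so $\operatorname{ad}Y_3$ is both nilpotent and semisimple, and $Y_3$ is central. As $\mathfrak n/\mathfrak z$ has no invariants, $Y_3\in\mathfrak c$. This gives (d), with $\mathfrak h_0$ the kernel of $\mathfrak h\cap\mathfrak z^\perp\to\mathfrak k$. $\square$

Correspondingly $G=G_1\times G_2\times G_3$. Here $G_1=\exp(\mathfrak p)K$ and $G_3=\exp(\mathfrak n)\rtimes L$, with $K$ and $L$ simply connected. The group $G_2$ is the product of a compact semisimple group and a vector group. The connected subgroups $K'$ and $L'$ are graphs of homomorphisms defined on $K$ and $L$. Put $H_-=K'L'$ and
$$\Sigma=\exp\mathfrak p\times G_2\times\exp\mathfrak n .$$
Then multiplication $\Sigma\times H_-\to G$ is a diffeomorphism. Moreover $H=H_0\times H_-$, where $H_0=H\cap\Sigma$ has Lie algebra $\mathfrak h_0$, and $\Sigma H_0=\Sigma$. In particular, $U_t$ is determined by its values on $\Sigma$.

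## 3. Heat Semigroup

### 3.1 Heat Kernel on the Complexified Group

For an $\operatorname{ad}Z$-invariant subspace $E$, and a basis $e_A$ of $\mathfrak g$, put
$$j_E(Z)=\det{}_E\frac{\sinh(\operatorname{ad}Z/2)}{\operatorname{ad}Z/2},\qquad R_G=-\tfrac14\gamma^{AB}\operatorname{tr}(\operatorname{ad}e_A\operatorname{ad}e_B).$$
As in [1], we define
$$\Phi^{\mathfrak g}_t(Z)=(4\pi t)^{-N/2}j_{\mathfrak g}(Z)^{-1/2}\exp\Big(-\frac{\gamma(Z,Z)}{4t}+\frac{R_G}{6}t\Big), \tag{3.1}$$
where the square root is the analytic one equal to $1$ at the origin.

Let $x=(e^X,u,e^{v+z})\in\Sigma$, with $v\in\mathfrak v$ and $z\in\mathfrak z$, and let $Y\in\mathfrak h_-$. We set
$$Q_t(xe^{iY})=Q^1_t(e^Xe^{iY_1})\;Q^2_t(ue^{iY_2})\;Q^3_t(e^{v+z}e^{iY_3}), \tag{3.2}$$
where the three factors are defined as follows.

*First factor.* Realize $(\mathfrak g_1)_{\mathbb C}$ as the Lie algebra of a connected complex reductive matrix group $\mathbf G$, in such a way that $\mathfrak q=\mathfrak p\oplus i\mathfrak k$ consists of Hermitian matrices. Then
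$$Q^1_t(e^Xe^{iY_1})=\Phi_t^{\mathfrak g_1}(W),\qquad W=\log\big(e^{X/2}e^{iY_1}e^{X/2}\big)\in\mathfrak q . \tag{3.3}$$

*Second factor.* $Q^2_t$ is the holomorphic continuation of the scalar heat kernel of $G_2$. It has two classical expressions:
$$Q^2_t(u)=\int_{\widehat G_2}e^{-tc_\pi}\operatorname{tr}\pi(u)\,d\pi,\qquad Q^2_t(e^Z)=\sum_{\nu\in\Lambda}\Phi_t^{\mathfrak g_2}(Z+\nu). \tag{3.4}$$
In the first, $d\pi$ is the Plancherel measure and $-c_\pi$ is the Casimir eigenvalue. The second is the formula of Eskin and Urakawa [21]; for its complex form see [3, §2]. In it, $Z$ lies in the complexification of a Cartan subalgebra $\mathfrak t$, and $\Lambda=\ker\exp|_{\mathfrak t}$. The roots $\alpha$ are taken to be real on $\mathfrak t$, and
$$j_{\mathfrak g_2}^{1/2}=\prod_{\alpha>0}\frac{\sin(\alpha/2)}{\alpha/2}.$$
The poles of the individual terms cancel in the sum. Note that $Q_t^2(u^{-1})=Q_t^2(u)$.

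*Third factor.* With $A=\frac i2\operatorname{ad}Y_3|_{\mathfrak v}$,
$$Q^3_t(e^{v+z}e^{iY_3})=\Phi^{\mathfrak g_3}_t(z+iY_3)\exp\Big(-\frac{\gamma(v,A\coth A\;v)}{4t}\Big). \tag{3.5}$$
The operators $\operatorname{ad}\mathfrak n$ shift the filtration $\mathfrak g_3\supset\mathfrak n\supset\mathfrak z\supset0$, and every term of the Casimir element of $\mathfrak g_3$ has a factor in $\mathfrak n$. Therefore
$$R_{G_3}=0,\qquad j_{\mathfrak g_3}(z+iY_3)=j_{\mathfrak l}(iY_3)^2\det{}_{\mathfrak v}\frac{\sinh A}{A}\ \ge1 . \tag{3.6}$$

**Proposition 2.** *For each $T>0$ there are $C,c>0$ such that*
$$|Q_t(xe^{iY})|\le Ct^{-N/2}e^{-c|Y|^2/t}\qquad(x\in\Sigma,\ Y\in\mathfrak h_-,\ 0<t\le T). \tag{3.7}$$

**Proof.** The form $|W|^2=\operatorname{Re}\gamma(W,W)$ is positive definite on $\mathfrak q$ and invariant under the compact form of $\mathbf G$. It makes $\exp\mathfrak q$ a symmetric space of non-positive curvature. The norm $|W|$ in (3.3) is the distance from $e^{-X}$ to $e^{iY_1}$. The exponential map of such a space does not decrease distances, so
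$$|W|^2\ge|X+iY_1|^2=\gamma(X,X)-\gamma(Y_1,Y_1). \tag{3.8}$$
Also $j_{\mathfrak g_1}(W)\ge1$.

Next, $\|\pi(e^{iY_2})\|\le\exp(\sqrt{c_\pi}\,|Y_2|)$. Hence, for $0<\eta<1$,
$$\int_{\widehat G_2} e^{-tc_\pi}\dim\pi\,\|\pi(e^{\pm iY_2})\|\,d\pi\le Q^2_{\eta t}(1)\exp\frac{\gamma(Y_2,Y_2)}{4(1-\eta)t}. \tag{3.9}$$

Finally, $A\coth A\ge1$ and $\operatorname{Re}\gamma(z+iY_3,z+iY_3)=-\gamma(Y_3,Y_3)$. The product of the three bounds has the exponent
$$\frac1{4t}\Big[\gamma(Y,Y)+\frac{\eta}{1-\eta}\gamma(Y_2,Y_2)\Big],$$
which is negative definite on $\mathfrak h_-$ for small $\eta$. $\square$

### 3.2 Heat Semigroup on the Reductive Factor

For the trivial bundle over a symmetric space, the next theorem is equivalent to the formula of Flensted-Jensen [9].

**Theorem 1.** *Let $\sigma$ be a finite-dimensional unitary representation of $K$, and let $\Omega_1$ be the Casimir element of $\mathfrak g_1$. On the bundle over $G_1/K$ associated with $\sigma$, the kernel of $e^{t\Omega_1}$ is*
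$$F_t(e^X)=\int_{\mathfrak k}j_{\mathfrak k}(iY)\,Q^1_t(e^Xe^{iY})\,e^{-i\sigma(Y)}\,dY,\qquad X\in\mathfrak p. \tag{3.10}$$

**Proof.** *Step 1: holomorphic extension.* Let $\mathcal D$ be the identity component of the set of elements of $\mathbf G$ with spectrum in the open right half-plane. By analytic continuation, the principal logarithm maps $\mathcal D$ into $(\mathfrak g_1)_{\mathbb C}$. For $Z\in\log\mathcal D$ the eigenvalues of $\operatorname{ad}Z$ lie in the strip $|\operatorname{Im}\mu|<\pi$, so $j_{\mathfrak g_1}^{-1/2}$ is holomorphic and bounded there. Thus $Q^1_t=\Phi_t^{\mathfrak g_1}\circ\log$ is a holomorphic class function on $\mathcal D$, and it extends (3.3).

On class functions, in exponential coordinates, the Casimir operator of a reductive group equals
$$j^{-1/2}\big(\gamma^{AB}\partial_A\partial_B+R_G/6\big)j^{1/2}$$
(see [12, Ch. II, §3] and [1, §3]; the identity holds on each complex simple factor and is linear in $\gamma^{-1}$). Hence $\partial_tQ^1_t=\Omega_1Q^1_t$.

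Let $\mathcal A$ be the identity component of $\{g\in\mathbf G:g+g^*>0\}$. It is open and contains $\exp\mathfrak p$. Let $g\in\mathcal A$ and $a=e^{iY}$. If $gaw=\mu w$ with $w\neq0$, then $\langle gaw,aw\rangle=\mu\langle w,aw\rangle$, so $\operatorname{Re}\mu>0$. By connectedness, $ga\in\mathcal D$.

Locally uniformly in $g$ we have $\operatorname{Re}\operatorname{tr}(ga)^{\pm1}\ge c\operatorname{tr}a^{\pm1}$. So $Z=\log(ga)$ has an eigenvalue whose real part is at least $\|Y\|-C$ in absolute value. The semisimple part of $Z$ is conjugate to $Z'+iZ''$, with commuting $Z',Z''\in\mathfrak q$ satisfying $\|Z'\|\ge\|Y\|-C$ and $\|Z''\|<\pi/2$. Therefore $Q^1_t(ga)$ and its time derivative have Gaussian decay in $Y$, locally uniformly in $g$ and $t$.

The other factors in (3.10) grow at most exponentially. Consequently
$$F_t(g)=\int_{\exp i\mathfrak k}Q^1_t(ga)\,\sigma(a)^{-1}\,da,\qquad da=j_{\mathfrak k}(iY)\,dY,$$
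is holomorphic on $\mathcal A$. Since $\Omega_1$ is bi-invariant, $\partial_tF_t=\Omega_1F_t$.

*Step 2: equivariance.* Let $K_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak k_{\mathbb C}$, and extend $\sigma$ to it holomorphically. Let $k\mapsto k^*$ be the antiholomorphic extension of inversion on $K$. The measure $da$ is the Riemannian measure of $\exp i\mathfrak k\cong K_{\mathbb C}/K$, so it is invariant under $a\mapsto kak^*$. Making this substitution and using that $Q^1_t$ is a class function, we find
$$F_t(k_2gk_1)=\sigma(k_2)F_t(g)\sigma(k_1) \tag{3.11}$$
for $k_1$ near $1$ and $k_2=k_1^*$. Both sides are holomorphic in $(k_1,k_2)$, and $\{k_2=k_1^*\}$ is a maximal totally real submanifold of $K_{\mathbb C}\times K_{\mathbb C}$. Hence (3.11) holds for all $k_1,k_2$ near $1$.

Define $\tilde F_t(e^Xk)=F_t(e^X)\sigma(k)$ on $G_1$. By (3.11) this function is equivariant under $K$ on both sides, and it agrees with $F_t$ near $\exp\mathfrak p$. It therefore solves the heat equation near $\exp\mathfrak p$ and, by equivariance, on all of $G_1$.

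*Step 3: initial condition.* Let $f$ be a smooth compactly supported section. Since $\Omega_1$ is bi-invariant and invariant under inversion,
$$\psi(t,g)=\int_{G_1/K}\tilde F_t(g^{-1}y)f(y)\,dy$$
is a section satisfying $\partial_t\psi=\Omega_1\psi$. In exponential coordinates,
$$\psi(t,g)=\int_{\mathfrak p\times\mathfrak k}\Phi^{\mathfrak g_1}_t(W)\,e^{-i\sigma(Y)}f(ge^X)\,j_{\mathfrak k}(iY)J(X)\,dX\,dY,$$
where the Jacobian $J$ grows at most exponentially and $J(0)=1$.

Replace $(X,Y)$ by $\sqrt t\,(X,Y)$. Then $W/\sqrt t\to X+iY$, and (3.8) provides an integrable majorant for $0<t\le T$. So $\psi$ is bounded, and by (2.2) it tends uniformly to $f$ as $t\to0$. Uniqueness of bounded solutions gives $\psi=e^{t\Omega_1}f$. $\square$

### 3.3 Heat Semigroup for Negative Definite Isotropy

The subgroup $H_-$ couples the three factors of $G$. We separate them by a partial Fourier transform, as is done for nilpotent groups in [7, 10].

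**Proposition 3.** *On the bundle $G\times_{H_-}V$ over $M'=G/H_-$, the kernel of $e^{t\Omega}$ is*
$$U'_t(x)=\int_{\mathfrak h_-}j_{\mathfrak h}(iY)\,Q_t(xe^{iY})\,e^{-i\mathcal R(Y)}\,dY,\qquad x\in\Sigma. \tag{3.12}$$

**Proof.** By restriction, sections are $K'$-equivariant functions on $G_1\times G_2\times\exp\mathfrak n$. The Riemannian measure of $M'\cong\Sigma$ is invariant under this group, so it is a product of invariant measures on $G_1/K$, $G_2$ and $\exp\mathfrak n$. At the identity, its product with $dY$ is the measure of $\mathfrak g$, which is the product of the measures of the $\mathfrak g_j$. We may therefore normalize the measures factor by factor.

For $\pi\in\widehat G_2$ and $\lambda\in\mathfrak l$ put
$$\hat f(g,v)=\int_{G_2}\int_{\mathfrak z}e^{-i\gamma(\lambda,z)}\,\pi(u)^{-1}\otimes f(g,u,e^{v+z})\,dz\,du .$$
Under this transform, $Z\in\mathfrak g_2$ acts as left multiplication by $\pi(Z)$, and $z\in\mathfrak z$ acts as $i\gamma(\lambda,z)$. The elements $v_a$ of an orthonormal basis of $\mathfrak v$ act as
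$$\nabla_a=\partial_a+\tfrac i2\gamma([\lambda,v],v_a).$$

Let $\rho(Y)=\pi(Y_2)\otimes1+1\otimes\mathcal R(Y)$ for $Y\in\mathfrak h_-$. Equivariance under $K'$ says that $\hat f(\cdot,v)$ is a section over $G_1/K$ for the unitary representation
$$\sigma(Y'_1)=\rho(Y')+i\gamma(\lambda,Y'_3),\qquad Y'\in\mathfrak k'.$$

Let $l_j$ and $z^j$ be dual bases of $\mathfrak l$ and $\mathfrak z$. Since $\mathfrak l$ is unimodular, $\sum_j[l_j,z^j]=0$. The Casimir element of $\mathfrak g_3$ is therefore
$$\sum_a v_a^2+2\sum_j z^jl_j-\sum_{j,k}\gamma(l_j,l_k)z^jz^k .$$
Write $l'\in\mathfrak l'$ for the element above $l\in\mathfrak l$. Equivariance under $L'$ gives $lf=-\mathcal R(l')f-l'_2f$. Hence $\Omega$ is transformed into
$$\hat\Omega=\Omega_1+\sum_a\nabla_a^2-c_\pi+\gamma(\lambda,\lambda)-2i\rho(\lambda').$$
The first two terms act in different variables. The others are constant Hermitian matrices commuting with $\sigma$. The direct integral of the self-adjoint operators $\hat\Omega$ extends $\Omega$ on compactly supported sections, so by essential self-adjointness it equals the closure of $\Omega$.

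Thus $e^{t\hat\Omega}$ is a product of commuting exponentials. The first is given by Theorem 1. The second is given by Mehler's formula: its kernel between $0$ and $v$ is
$$m_t(v)=(4\pi t)^{-\dim\mathfrak v/2}\det\Big(\frac{\sinh A}{A}\Big)^{-1/2}e^{-\gamma(v,A\coth A\,v)/4t},\qquad A=it\operatorname{ad}\lambda|_{\mathfrak v}. \tag{3.13}$$

Put $\ell=\dim\mathfrak l$ and $Y=Y'+2t\lambda'$. Fourier inversion shows that the kernel of $e^{t\Omega}$ at $x=(e^X,u,e^{v+z})$ is
$$\begin{aligned}\int_{\mathfrak l}\frac{d\lambda}{(2\pi)^{\ell}}\int_{\mathfrak k}dY_1'\;& j_{\mathfrak k}(iY_1)\,Q^1_t(e^Xe^{iY_1})\;m_t(v)\;e^{t\gamma(\lambda,\lambda)+\gamma(\lambda,Y'_3)-i\gamma(\lambda,z)}\\ &\times\int_{\widehat G_2}e^{-tc_\pi}\operatorname{tr}\pi(e^{-iY_2}u^{-1})\,d\pi\;e^{-i\mathcal R(Y)} .\end{aligned}$$
The last integral is $Q^2_t(ue^{iY_2})$. Since $Y_3=Y'_3+2t\lambda$ and $\mathfrak z$ is isotropic,
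$$t\gamma(\lambda,\lambda)+\gamma(\lambda,Y'_3)-i\gamma(\lambda,z)=-\frac{\gamma(z+iY_3,z+iY_3)}{4t}.$$
The estimates in the proof of Proposition 2 now show that the integral over $(\lambda,Y',\pi)$ converges absolutely, uniformly in $x$. This justifies the inversion and the interchange of integrals.

Finally, $(2\pi)^{-\ell}d\lambda=(4\pi t)^{-\ell}d(2t\lambda)$. By (3.5) and (3.6), the factors belonging to $\mathfrak g_3$ combine into $j_{\mathfrak l}(iY_3)Q^3_t$. As $j_{\mathfrak k}(iY_1)j_{\mathfrak l}(iY_3)=j_{\mathfrak h}(iY)$, we obtain (3.12). $\square$

## 4. Heat Kernel

### 4.1 Heat Kernel off the Diagonal

Normalize the Haar measure $dh$ of $H_0$ so that $dh\,dY$ is the measure of $\mathfrak h$ at the identity.

**Theorem 2.** *For every space $M=G/H$ and every homogeneous bundle as in Section 2.1, all $t>0$ and all $x\in\Sigma$,*
$$U_t(x)=e^{-t\mathcal R^2}\int_{H_0}dh\int_{\mathfrak h_-}dY\;j_{\mathfrak h}(iY)\;Q_t(xhe^{iY})\;e^{-i\mathcal R(Y)}\mathcal R(h)^{-1}, \tag{4.1}$$
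*where $Q_t$ is given by (3.2)–(3.5). Each of the two successive integrals converges absolutely.*

**Proof.** A compactly supported section over $M$ is a bounded section over $M'=G/H_-$, and $\Omega$ acts on it in the same way in both interpretations. By uniqueness of bounded solutions,
$$(e^{t\Omega}f)(1)=\int_{M'}U'_t(y)f(y)\,dy .$$
The group $H_0$ acts on $M'$ from the right, freely, properly and isometrically. The quotient map $M'\to M$ is a Riemannian submersion with fibre measure $dh$. Integration along the fibres gives, almost everywhere,
$$e^{t\mathcal R^2}U_t(x)=\int_{H_0}U'_t(xh)\,\mathcal R(h)^{-1}dh .$$

For $x$ in a unit ball $B\subset M'$, the bound (2.1) on $M'$ gives
$$\|U'_t(xh)\|\le C_t\int_Be^{-c_t\,d(o,yh)^2}dy .$$
The right side is integrable over $H_0$, because the action is proper and $M'$ has at most exponential volume growth. So the integral over $H_0$ converges absolutely and is continuous in $x$, and the identity holds everywhere. It remains to insert (3.12). $\square$

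**Remarks.** For compact $G$ and $\gamma>0$, formula (4.1) is the classical averaging formula [6]. Constant Abelian curvature on a flat factor, which is allowed in [1], is also included. For it one takes an oscillator algebra $\mathfrak g_3$, with $\dim\mathfrak l=1$, and $\mathfrak h=\mathfrak l\oplus\mathfrak z$.

As a non-symmetric example, let $S$ be a simply connected semisimple group with Killing form $B$, Cartan involution $\theta$ and left-invariant metric $-B(\cdot,\theta\,\cdot)$. Take $G=S\times K$, $\gamma=B\oplus(-\frac12B|_{\mathfrak k})$, and $H$ the diagonal copy of $K$. Then (4.1) gives the scalar heat kernel of $S$:
$$U_t(e^Xk)=\int_{\mathfrak k}j_{\mathfrak k}(iY)\;\Phi_t^{\operatorname{Lie}S}\big(\log(e^{X/2}e^{iY}e^{X/2})\big)\;q_{2t}(k^{-1}e^{iY})\,dY .$$
Here $q_t$ is the heat kernel of $K$, and both $q_t$ and $dY$ refer to the metric $-B$.

### 4.2 Heat Kernel Diagonal

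For $\omega\in\mathfrak h_{\mathbb C}$ put
$$\Psi(\omega)=\cosh\mathcal R(\omega)\;j_{\mathfrak h}(\omega)^{1/2}\,j_{\mathfrak m}(\omega)^{-1/2}.$$
Since $j_{\mathfrak g}=j_{\mathfrak h}j_{\mathfrak m}$ on $\mathfrak h_{\mathbb C}$, the *holonomy integral* can be written in two ways:
$$\frac{e^{(R_G/6-\mathcal R^2)t}}{(4\pi t)^{N/2}}\int e^{-\gamma(\omega,\omega)/4t}\,\Psi(\omega)\,d\omega
= e^{-t\mathcal R^2}\int\Phi^{\mathfrak g}_t(\omega)\,j_{\mathfrak h}(\omega)\cosh\mathcal R(\omega)\,d\omega . \tag{4.2}$$
On a symmetric space with scalar curvature $R$ one has $R_G/6=R/8+R_H/6$. The formula of [1, Theorem 8] is (4.2) multiplied by $\det(\sinh t\mathcal B/t\mathcal B)^{-1/2}$, where $\mathcal B$ is the Abelian curvature on the flat factor.

Suppose $\mathfrak h=\mathfrak h_-$ and $\mathfrak g_2$ is Abelian. Then $Q_t(e^{iY})=\Phi_t^{\mathfrak g}(iY)$, so by Theorem 2 the integral (4.2) over $i\mathfrak h$ equals $U_t(1)$. For symmetric spaces of non-compact type this recovers Bismut's formula at the identity.

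Now let $G$ be compact, $\gamma>0$, and $\mathcal R$ irreducible, so that $U_t(1)$ is a scalar. The integrand of (4.2) may have poles on $\mathfrak h$, and a contour must be specified.

Choose Cartan subalgebras $\mathfrak t_H\subset\mathfrak t$ of $\mathfrak h$ and $\mathfrak g$, of dimensions $r_H\le r_G$, and put $\Lambda_H=\Lambda\cap\mathfrak t_H$. Let $c_H$ be the constant in Weyl's formula for invariant functions,
$$\int_{\mathfrak h}\phi=c_H\int_{\mathfrak t_H}\phi\,\prod\alpha^2 ,$$
and let
$$\delta_H=\prod2\sin(\alpha/2),\qquad \chi(\omega)=\frac{\operatorname{tr}\cosh\mathcal R(\omega)}{\dim V}.$$
Both products run over the positive roots of $H$. Fix $\varepsilon\in\mathfrak t_H$ with $\alpha(\varepsilon)\ne0$ for every root $\alpha$ of $G$ that does not vanish identically on $\mathfrak t_H$. Define
$$I_\nu(t)=c_H\,e^{-t\mathcal R^2}\int_{\mathfrak t_H+i\varepsilon}\Phi_t^{\mathfrak g}(\omega+\nu)\,\chi(\omega)\,\delta_H(\omega)^2\,d\omega . \tag{4.3}$$
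This is always defined for $\nu=0$, and it is defined for all $\nu\in\Lambda$ under the hypothesis of (a) below. The term $I_0$ is the holonomy integral (4.2), reduced to $\mathfrak t_H$ and shifted off its poles. On $S^2$ it is the Cauchy principal value. When there are no poles it is the ordinary integral.

**Theorem 3.** *Let $G$ be compact, $\gamma>0$, and $\mathcal R$ irreducible.*

*(a) Suppose that no root of $G$ vanishes on $\mathfrak t_H$. This holds if $M$ is symmetric with $[\mathfrak m,\mathfrak m]\subset\mathfrak h$, and also if $r_H=r_G$. Then*
$$U_t(1)=\sum_{\nu\in\Lambda/\Lambda_H}I_\nu(t), \tag{4.4}$$
*and the series converges absolutely.*

*(b) If $r_H=r_G$, then $U_t(1)=I_0(t)$ for all $t>0$.*

*(c) If $r_H<r_G$, then $|I_0(t)|/U_t(1)$ tends to $0$ or to $\infty$ as $t\to\infty$. The same holds for any finite linear combination of the integrals $I_0$ with different $\varepsilon$.*

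**Proof.** (a) In the symmetric case the centralizer of $\mathfrak t_H$ is $\mathfrak t_H\oplus\mathfrak a$ with $\mathfrak a\subset\mathfrak m$. The space $[\mathfrak a,\mathfrak a]$ lies in $\mathfrak t_H$ and is orthogonal to it. So the centralizer is Abelian, and no root vanishes on $\mathfrak t_H$.

By Theorem 2, the symmetry $Q_t(h^{-1})=Q_t(h)$ and Weyl's formula on $H$,
$$U_t(1)=c_H\,e^{-t\mathcal R^2}\int_{\mathfrak t_H/\Lambda_H}Q_t(e^\omega)\,\chi(\omega)\,\delta_H(\omega)^2\,d\omega .$$
The integrand is entire and $\Lambda_H$-periodic, so the contour may be shifted by $i\varepsilon$. After the shift, the functions $|\sin(\alpha(\omega+\nu)/2)|$ are bounded below uniformly in $\omega$ and $\nu$. The lattice sum (3.4) can therefore be integrated term by term, with absolute convergence. Summation over a coset of $\Lambda_H$ unfolds the torus to $\mathfrak t_H+i\varepsilon$, which gives (4.4).

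(b) In this case $\Lambda_H=\Lambda$.

(c) On $\mathfrak t_H+i\varepsilon$ we can write
$$j_{\mathfrak g}^{-1/2}\chi\,\delta_H^2=P(\omega)\sum_\mu b_\mu e^{i\gamma(\mu,\omega)} .$$
Here $P$ is the product of the positive roots of $G$ that do not vanish on $\mathfrak t_H$, so $\deg P\le(N-r_G)/2$. The sum is the absolutely convergent Fourier series of an analytic periodic function. The vector $\mu$ runs over a lattice in $\mathfrak t_H$, and $b_\mu$ grows at most exponentially. For each term,
$$\int_{\mathfrak t_H+i\varepsilon}P(\omega)\,e^{i\gamma(\mu,\omega)-\gamma(\omega,\omega)/4t}d\omega=e^{-t|\mu|^2}\int_{\mathfrak t_H}P(\omega+2it\mu)\,e^{-|\omega|^2/4t}d\omega .$$
The last integral is $t^{r_H/2}$ times a polynomial in $t$ of degree at most $\deg P$. Collecting the terms with equal $|\mu|$, we obtain
$$I_0(t)=t^{-(r_G-r_H)/2}\sum_kp_k(1/t)\,e^{-s_kt},$$
where the $p_k$ are polynomials of bounded degree and the $s_k$ increase to infinity.

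The first non-zero term dominates as $t\to\infty$. So either $I_0\equiv0$, or $I_0(t)\sim Ct^{-a}e^{-st}$ with $C\ne0$ and $a\ge(r_G-r_H)/2>0$. The same argument applies to linear combinations. On the other hand, the spectrum of $\Delta$ is discrete, and
$$U_t(1)=\frac{\operatorname{Tr}e^{t\Delta}}{\dim V\,\operatorname{vol}M}\sim C'e^{-s't},\qquad C'>0 .$$
Comparing the two asymptotics proves (c). $\square$

**Theorem 4.** *Let $M=M_0\times M_+\times M_-$ be a simply connected symmetric space with its Euclidean, compact and non-compact factors. Consider any non-zero homogeneous twisted spin-tensor bundle as in [1]. In the formula of [1, Theorem 8], use the imaginary contour for $M_-$ and the shifted contour (4.3) for $M_+$. Then the formula gives the heat kernel diagonal for all $t>0$ if and only if the Euler characteristic of $M$ is non-zero. In every case it becomes exact when $I_0$ is replaced by the sum (4.4).*

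**Proof.** The matrices $\mathcal B_{ab}$ commute with each other and with the holonomy representation. The bundle is therefore a direct sum of tensor products of a line bundle of constant curvature over $M_0$ and irreducible homogeneous bundles over $M_+$ and $M_-$. On each summand, both the diagonal and the formula are products of three scalars.

The factor of $M_0$ is exact by Mehler's formula (3.13), and that of $M_-$ is exact by Theorem 1. Both are positive. By Theorem 3, the factor of $M_+$ is always given by (4.4), and it equals $I_0$ for all $t$ precisely when $r_H=r_G$. By the Hopf–Samelson theorem, equality of the ranks is equivalent to the non-vanishing of the Euler characteristic of $M_+$. Finally, $M$ is homotopy equivalent to $M_+$. $\square$

**Remarks.** First, the missing terms have a geometric meaning. In the symmetric case let $\nu^\perp\in\mathfrak m$ be the component of $\nu$ orthogonal to $\mathfrak t_H$. Then $\exp\nu^\perp\in H$, so $\nu^\perp$ is the velocity of a closed geodesic, and $I_\nu$ contains the factor $e^{-|\nu^\perp|^2/4t}$.

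Second, the failure of exactness is not caused by our choice of contour. For functions on the unit sphere $S^3$ we have $\Psi\equiv1$, so there is nothing to regularize. Formula (4.2) gives $(4\pi t)^{-3/2}e^t$, whereas the true diagonal tends to $1/\operatorname{vol}S^3$.

Third, the rotated contour $e^{i\pi/4}\mathfrak h$ proposed in [1] is not exact on any irreducible compact symmetric space. The rotated integral converges and is holomorphic for $\operatorname{Im}t>0$. But $\gamma$ is a multiple of the Killing form, so the Casimir eigenvalues lie in $b\mathbb Z$ for some $b>0$. Hence $\|U_{s+2\pi i/b}(1)\|=\|U_s(1)\|\to\infty$ as $s\downarrow0$, and the two functions differ.

### 4.3 Heat Kernel Asymptotics

Let $(\beta^{ij})$ be the inverse of the matrix of $\gamma|_{\mathfrak h}$ in linear coordinates $\omega^i$.

**Theorem 5.** *Suppose that $\mathfrak h$ acts faithfully on $\mathfrak m$, which can be arranged for every simply connected naturally reductive space. Then, as $t\to0$,*
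$$U_t(1)\sim(4\pi t)^{-n/2}\,e^{(R_G/6-\mathcal R^2)t}\sum_{k=0}^\infty\frac{t^k}{k!}\Big(\beta^{ij}\frac{\partial^2}{\partial\omega^i\partial\omega^j}\Big)^k\Psi(\omega)\Big|_{\omega=0}. \tag{4.5}$$

**Proof.** By faithfulness $\mathfrak h_0\cap\mathfrak c=0$, so $\gamma$ is positive definite on $\mathfrak h_0$. Put $x=1$ in (4.1) and fix a small $\delta>0$. By (2.1) on $M'$, the elements $h$ outside $\{e^X:X\in\mathfrak h_0,\ |X|<\delta\}$ contribute $O(e^{-c/t})$. For the remaining $h$, the region $|Y|>\delta$ contributes $O(e^{-c/t})$ by (3.7).

In the region that is left, $he^{iY}=e^\omega$ with $\omega=X+iY$, and $j_{\mathfrak h}(iY)\,dh\,dY=j_{\mathfrak h}(\omega)\,dX\,dY$. The first and third factors of $Q_t(e^\omega)$ equal $\Phi_t^{\mathfrak g_1}(\omega_1)$ and $\Phi_t^{\mathfrak g_3}(\omega_3)$.

For the second factor, consider the sum over $\nu\ne0$ in (3.4). It is holomorphic near $Z=0$, and its product with the Weyl denominator is $O(e^{-c/t})$ on a fixed complex neighbourhood of $0$. By Cauchy's estimates the sum itself satisfies such a bound on a smaller neighbourhood. By conjugation invariance the bound extends to all small $Z\in(\mathfrak g_2)_{\mathbb C}$. Hence, for small $\delta$,
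$$Q_t(e^\omega)=\Phi_t^{\mathfrak g}(\omega)+O(e^{-c/t}).$$

The region of integration is symmetric, so $e^{-\mathcal R(\omega)}$ may be replaced by $\cosh\mathcal R(\omega)$. Up to an exponentially small error, $U_t(1)$ is therefore the integral (4.2) over a neighbourhood of $0$ in $\mathfrak h_0\oplus i\mathfrak h_-$. On this space $\operatorname{Re}\gamma$ is positive definite. We expand $\Psi$ by Taylor's formula with remainder and evaluate the moments by (2.2). This gives (4.5). $\square$

## 5. Conclusion

We have shown that the formal integration over the isotropy group in [1] has an exact counterpart on every simply connected naturally reductive space, for every homogeneous bundle with its canonical connection, and at every pair of points. The contour is $H_0\exp(i\mathfrak h_-)$. The elementary function (3.1) has to be summed over a lattice only on the positive definite compact factors of the group.

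The lattice terms do not affect the short-time expansion, which is why the same generating function (4.5) serves on the whole class. They do affect the exact diagonal. On a symmetric space with non-zero Euler characteristic they are all absorbed when the holonomy group is unfolded to its Lie algebra. When the Euler characteristic vanishes, the conjecture of [1] fails, and the sum (4.4) over closed geodesics supplies the correction.

## References

1. I. G. Avramidi, Heat kernel asymptotics on homogeneous bundles, arXiv:0708.0234.
2. I. G. Avramidi, Heat kernel on homogeneous bundles over symmetric spaces, *Comm. Math. Phys.* 288 (2009); arXiv:math/0701489.
3. W. Bauer, Z. Han, Z. Yang, Sub-Laplacians on compact Lie groups: heat kernels, distance, and zeta determinants, arXiv:2608.31070.
4. J.-M. Bismut, *Hypoelliptic Laplacian and Orbital Integrals*, Ann. of Math. Studies 177, Princeton, 2011.
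5. M. Bonnefont, The subelliptic heat kernels on $SL(2,\mathbb R)$ and on its universal covering, *Potential Anal.* 36 (2012).
6. R. Camporesi, Harmonic analysis and propagators on homogeneous spaces, *Phys. Rep.* 196 (1990).
7. J. Cygan, Heat kernels for class 2 nilpotent groups, *Studia Math.* 64 (1979).
8. J. Dodziuk, Maximum principle for parabolic inequalities and the heat flow on open manifolds, *Indiana Univ. Math. J.* 32 (1983).
9. M. Flensted-Jensen, Spherical functions on a real semisimple Lie group. A method of reduction to the complex case, *J. Funct. Anal.* 30 (1978).
10. B. Gaveau, Principe de moindre action, propagation de la chaleur et estimées sous elliptiques sur certains groupes nilpotents, *Acta Math.* 139 (1977).
11. C. S. Gordon, Naturally reductive homogeneous Riemannian manifolds, *Canad. J. Math.* 37 (1985).
12. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
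13. S. Hong, A Lie-algebraic approach to the local index theorem on compact homogeneous spaces, arXiv:1210.5855.
14. B. Kostant, On differential geometry and homogeneous spaces II, *Proc. Nat. Acad. Sci. USA* 42 (1956).
15. P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).
16. A. Medina, P. Revoy, Algèbres de Lie et produit scalaire invariant, *Ann. Sci. École Norm. Sup.* 18 (1985).
17. S. Mori, The heat kernel on $SL(2,\mathbb R)$, arXiv:1909.03670.
18. S. Shen, Y. Song, X. Tang, Heat kernel, large-time behavior, and representation theory, arXiv:2503.00554.
19. M. Shimada, The heat kernel on a complex semisimple Lie group and an integral presentation of the heat kernel on its split real form, arXiv:2603.00370.
20. R. Storm, Structure theory of naturally reductive spaces, arXiv:1810.02616.
21. H. Urakawa, The heat equation on compact Lie group, *Osaka J. Math.* 12 (1975).
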